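# Sharp polynomial cotype and monomial convergence in arbitrary Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp dependence of the polynomial cotype constants of a Banach space on its linear cotype constant. The result is exact for square-free monomials and asymptotically exact in general. We prove a vector-valued Helson inequality with a sharp threshold. For every complex Banach space $X$ and every $p<\infty$, we determine the set of monomial convergence of $H_p(\mathbb T^\infty,X)$, without assuming that the optimal cotype is attained. We also show that this description can fail for $p=\infty$, even when $X$ is infinite-dimensional.

## 1. Introduction

All Banach spaces are complex and nonzero. Let $H_p(X)$ consist of the $f\in L_p(\mathbb T^\infty,X)$ whose Fourier coefficients vanish outside $\mathbb N_0^{(\mathbb N)}$. Let $H_p^m(X)$ be its $m$-homogeneous part, and let $\|\cdot\|_p$ denote the $L_p$ norm. For a multi-index $\alpha$, let $\omega(\alpha)$ be the number of its nonzero entries. Put
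$$\operatorname{mon}H_p(X)=\Big\{w\in\mathbb C^{\mathbb N}:\ \sum_\alpha\|\hat f(\alpha)\|\,|w^\alpha|<\infty\ \text{ for all } f\in H_p(X)\Big\},$$
and define $\operatorname{mon}H_p^m(X)$ likewise. We write $B_{c_0}$ for the open unit ball of $c_0$ and $q'$ for the conjugate exponent of $q$.

For fixed $2\le q<\infty$ and $1\le p\le q$, let $K_m(X)$ be the least constant such that
$$\sum_{|\alpha|=m}\|x_\alpha\|^q\le K_m(X)\,\Big\|\sum_{|\alpha|=m}x_\alpha z^\alpha\Big\|_p^q$$
for all finite families in $X$. Define $K_{m,s}(X)$ in the same way, with the sum on the left restricted to $\omega(\alpha)=s$. Thus $K(X):=K_1(X)\ge1$ is the $q$-th power of the cotype $q$ constant. Let $\cot X$ be the infimum of the cotypes of $X$.

### Previous results

Carando, Defant and Sevilla-Peris [3, Theorem 2.1] proved that $K_m(X)^{1/q}\le C(X)q^{m/2}$, for $p=2$, if $X$ has cotype $q$ and local unconditional structure. They conjectured exponential growth for all spaces of cotype $q$. The quantitative form of their conjecture is $K_m^{1/q}\le(\lambda K^{1/q})^m$, with $p=q'$ and $\lambda$ universal.

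Carando, Marceca and Sevilla-Peris [4, Section 3] proved exponential growth for every space of cotype $q$. They deduced that, for some $\varrho>0$,
$$\sum_\alpha\varrho^{|\alpha|}\|\hat f(\alpha)\|^q\le C\|f\|_p^q. \tag{1}$$

For infinite-dimensional $X$, their theorem and the proof of [3, Theorem 3.1] give
$$\ell_{q'}\cap B_{c_0}\subset\operatorname{mon}H_p(X)\subset\ell_{(\cot X)'}\cap B_{c_0}\qquad(1\le p\le\infty) \tag{2}$$
whenever $X$ has cotype $q\le\infty$. This determines the set, independently of $p$, when $\cot X$ is attained or infinite. For scalar functions and $p<\infty$ the set is $\ell_2\cap B_{c_0}$ [1]. To my knowledge, these are the best previous results.

### New results

The existence of an exponential bound is due to [4]. Our first theorem identifies its size.

**Theorem A.** Let $2\le q<\infty$ and $1\le p\le q$.

(i) If $K=K(X)<\infty$, then for $1\le s\le m$,
$$K_{m,s}(X)\le\binom{m-1}{s-1}\frac{s^s}{s!}K^s,\qquad K_m(X)\le K(1+eK)^{m-1}.$$

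(ii) For every $m$,
$$\sup_{K(X)<\infty}\frac{K_{m,m}(X)}{K(X)^m}=\frac{m^m}{m!},$$
even if only square-free polynomials are tested. Moreover, as $t\to\infty$,
$$\sup_{K(X)\le t}K_m(X)\sim\frac{m^m}{m!}\,t^m,\qquad \sup_{K(X)\le t}\ \limsup_{m\to\infty}K_m(X)^{1/m}\sim e\,t.$$

(iii) For each pair $(m,s)$, the factor $\binom{m-1}{s-1}s^s/s!$ in (i) is the smallest one valid for all $q$ and $X$.

For fixed $q$, the best $\lambda$ in the conjecture of [3] therefore lies between $e^{1/q}$ and $(1+e)^{1/q}$. The value $e^{1/q}$ is asymptotically exact for large cotype constants. Part (ii) also shows that the base of the exponential cannot be chosen independently of $X$, as it can under local unconditional structure.

Next we replace the geometric weights in (1) by arbitrary summable ones.

**Theorem B.** Let $p,q$ be as above, let $\rho_0=1$, and let $\rho_k\ge0$ for $k\ge1$. If $\theta:=K(X)\sum_{k\ge1}\rho_k<1/e$, then
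$$\sum_\alpha\Big(\prod_i\rho_{\alpha_i}\Big)\|\hat f(\alpha)\|^q\le\frac{\|f\|_p^q}{1-e\theta}\qquad(f\in H_p(X)). \tag{3}$$
The threshold $1/e$ cannot be increased, even if the constant may depend on $X$ and $\rho$. There is a space of cotype $2$ for which no such inequality holds unless $\sum\rho_k<\infty$.

Under the Bohr transform, $a_n=\hat f(\alpha)$ for $n=2^{\alpha_1}3^{\alpha_2}\cdots$, and $\prod_i(\alpha_i+1)$ is the divisor function $d(n)$. Take $p=1$ and $\rho_k=(k+1)^{-c}$, with $c>1$ so large that $eK(X)(\zeta(c)-1)<1$. Then (3) becomes
$$\sum_n\frac{\|a_n\|^q}{d(n)^c}\le C\,\Big\|\sum_n a_nn^{-s}\Big\|_{\mathcal H_1(X)}^q .$$
Conversely, restricting to primes recovers cotype $q$. So this vector-valued form of Helson's inequality [9] characterizes cotype $q$. It implies (1), since $d(n)\le2^{|\alpha|}$.

To describe monomial convergence, define
$$\|w\|_M=\sup\Big\{\sum_i|w_i|\,\|x_i\|:\ \Big\|\sum_i x_iz_i\Big\|_1\le1\Big\},\qquad M(X)=\{w:\|w\|_M<\infty\},$$
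where the supremum is over finite sequences in $X$. This definition involves only linear polynomials.

**Theorem C.** For every Banach space $X$, every $1\le p<\infty$ and every $m\ge1$,
$$\operatorname{mon}H_p(X)=M(X)\cap B_{c_0},\qquad \operatorname{mon}H_p^m(X)=M(X).$$

**Theorem D.** There is an infinite-dimensional reflexive space $X$, with finite cotype and a $1$-unconditional basis, such that $\operatorname{mon}H_\infty(X)\ne\operatorname{mon}H_p(X)$ for all $p<\infty$.

The range of $p$ in Theorem C is thus optimal. We do not obtain a general description for $p=\infty$.

### Methods and tools

The upper bounds use random partitions of the variables, a standard decoupling device that is used for square-free polynomials in [4, 5]. The count $\binom{m-1}{s-1}s^s/s!$ of exponent patterns and colourings also occurs in Defant, Galicer and Mastyło [7, Lemma 2.3], for unconditional constants of scalar polynomials. The main new ingredients are the extremal construction in Section 3, the thinning argument in Section 4, and the example in Section 5.

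We use the following published facts.

* **(F1)** For $1\le u\le v<\infty$, $\|\sum x_iz_i\|_v\le\sqrt{v/u}\,\|\sum x_iz_i\|_u$ [3, Proposition 1.2].
* **(F2)** (Maurey–Pisier.) A space without finite cotype contains the spaces $\ell_\infty^n$ uniformly. If $X$ has finite cotype, then $\mathbb E\|\sum x_ig_i\|\le C_X\|\sum x_iz_i\|_1$ for independent standard complex Gaussians $g_i$. See [8, Theorems 14.1 and 12.27]; the real and complex forms are equivalent by the contraction principle.
* **(F3)** The dual of the disc algebra has cotype $2$ [2].
* **(F4)** There is $\kappa>0$ such that $\sum_\alpha|\hat g(\alpha)|\big(\kappa\sqrt{(\log N)/N}\big)^{|\alpha|}\le\|g\|_\infty$ for all $N\ge2$ and all scalar $g\in H_\infty(\mathbb T^N)$ [6].

## 2. The upper bounds

Integrating out the variables $z_i$ with $i>n$ is contractive and preserves the coefficients supported in $[n]=\{1,\dots,n\}$. It therefore suffices to prove coefficient estimates for $f\in H_p(\mathbb T^n,X)$, uniformly in $n$.

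For $\mathbf k=(k_1,\dots,k_s)\in\mathbb N^s$ and a tuple $\mathbf i=(i_1,\dots,i_s)$ of distinct indices, put
$$x_{\mathbf k}(\mathbf i)=\hat f(k_1e_{i_1}+\dots+k_se_{i_s}).$$
Sums over $\mathbf i$ always run over tuples of distinct indices. Each $\alpha$ with $\omega(\alpha)=s$ arises from exactly $s!$ pairs $(\mathbf k,\mathbf i)$.

**Lemma 1.** Let $B_1,\dots,B_s\subset[n]$ be pairwise disjoint, and put $\mathbf B=B_1\times\dots\times B_s$. For every $\mathbf k$ and $w$,
$$\sum_{\mathbf i\in\mathbf B}\|x_{\mathbf k}(\mathbf i)\|^q\le K(X)^s\|f\|_p^q\qquad(p\le q), \tag{4}$$
$$\sum_{\mathbf i\in\mathbf B}|w_{i_1}\cdots w_{i_s}|\,\|x_{\mathbf k}(\mathbf i)\|\le\|f\|_1\prod_{l=1}^s\|w1_{B_l}\|_M. \tag{5}$$

*Proof.* Apply the following operations to $f$. Each is contractive on every $L_p$.

1. Integrate out the variables outside $\bigcup_l B_l$.
2. For each $l$ and each $i\in B_l$, average over multiplication of $z_i$ by the $k_l$-th roots of unity.
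3. For each $l$, multiply all variables in $B_l$ by a common $\zeta\in\mathbb T$, and integrate against $\zeta^{-k_l}$.

In a surviving monomial, the exponents in $B_l$ are nonnegative multiples of $k_l$ with sum $k_l$. So exactly one of them is nonzero, and the resulting function is $\sum_{\mathbf i\in\mathbf B}x_{\mathbf k}(\mathbf i)z_{i_1}^{k_1}\cdots z_{i_s}^{k_s}$. It has the same distribution as
$$L(z)=\sum_{\mathbf i\in\mathbf B}x_{\mathbf k}(\mathbf i)z_{i_1}\cdots z_{i_s}.$$
Hence $\|L\|_p\le\|f\|_p$ and $\|L\|_1\le\|f\|_1$.

Write $L=\sum_{i\in B_s}z_iL_i$, where the $L_i$ depend only on the other blocks. Minkowski's inequality, followed by cotype in the variables of $B_s$, gives
$$\Big(\sum_i\|L_i\|_p^q\Big)^{1/q}\le\Big\|\Big(\sum_i\|L_i\|_X^q\Big)^{1/q}\Big\|_p\le K(X)^{1/q}\|L\|_p.$$
Similarly, the definition of $\|\cdot\|_M$ and Fubini's theorem give
$$\sum_i|w_i|\,\|L_i\|_1\le\|w1_{B_s}\|_M\|L\|_1.$$
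Iterating over the remaining blocks proves (4) and (5). ∎

*Proof of Theorem A(i) and of (3).* Put each index independently and uniformly into one of $B_1,\dots,B_s$. A given tuple $\mathbf i$ lies in $\mathbf B$ with probability $s^{-s}$. Taking expectations in (4) gives
$$\sum_{\mathbf i}\|x_{\mathbf k}(\mathbf i)\|^q\le(sK)^s\|f\|_p^q. \tag{6}$$
There are $\binom{m-1}{s-1}$ tuples $\mathbf k\in\mathbb N^s$ with sum $m$. Summing (6) over them and dividing by $s!$ gives the bound on $K_{m,s}$. Since $s^s/s!\le e^{s-1}$, summing over $s$ gives $K_m\le K(1+eK)^{m-1}$.

For (3), multiply (6) by $\rho_{k_1}\cdots\rho_{k_s}/s!$ and sum over all $\mathbf k$ and $s$. Including the constant term, the total is at most $\sum_{s\ge0}(e\theta)^s\|f\|_p^q$. ∎

## 3. Optimality

The extremal spaces are the duals
$$X_R=H_R(\mathbb T^\infty)^*,\qquad 2\le R<\infty,$$
of the scalar Hardy spaces, with $R\to\infty$. One entropy constant governs both their linear and their polynomial cotype constants, and it cancels in the ratio.

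### An entropy constant

Put $r=q'$. For a bounded, nonconstant probability density $h$ on $\mathbb T$, define
$$\mu_k(h)=\int z^kh(z)\,dz,\qquad I(h)=\int h\log h\,dz>0.$$
Set
$$\gamma=\gamma_q=\sup_h\frac{|\mu_1(h)|^q}{q\,I(h)},\qquad \Lambda(t)=\log\int_{\mathbb T}e^{t\operatorname{Re}z}\,dz.$$
After rotating $h$ so that $\mu_1(h)\ge0$, Jensen's inequality gives
$$I(h)\ge t|\mu_1(h)|-\Lambda(t)\qquad(t>0). \tag{7}$$
Equality holds for $h=e^{t\operatorname{Re}z-\Lambda(t)}$.

Since $e^{\Lambda(t)}=\sum_j(t^2/4)^j/(j!)^2\le e^{t^2/4}$, inequality (7) implies $I(h)\ge|\mu_1(h)|^2$. Thus $0<\gamma\le1/q$. The equality case of (7) and Young's inequality give
$$\Lambda(t)\le\sup_{\mu\ge0}\Big(t\mu-\frac{\mu^q}{q\gamma}\Big)=\frac{\gamma^{r/q}t^r}{r}. \tag{8}$$

### The linear constant

**Lemma 2.** There is a continuous function $R\mapsto t_R$, with $t_R\sim\gamma R/e$ as $R\to\infty$, such that $K(Y^*)\le t_R$ for every closed subspace $Y\subset L_R$ and every $1\le p\le q$.

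*Proof.* Let $S=\sum a_iz_i$ with scalars satisfying $\|a\|_r\le1$, and put $\tau=R^{1/r}\gamma^{-1/q}$. By (8) and independence, $\mathbb Ee^{\tau\operatorname{Re}S}\le e^{R/r}$. The elementary inequality $u_+^R\le(R/(e\tau))^Re^{\tau u}$ then gives
$$\|(\operatorname{Re}S)_+\|_R\le\frac{R}{e\tau}e^{1/r}=\Big(\frac{\gamma R}{e}\Big)^{1/q}.$$
The law of $S$ is rotation invariant. So the left side equals $b_R\|S\|_R$, where $b_R=\|(\operatorname{Re}z)_+\|_{L_R(\mathbb T)}\to1$. Therefore
$$\Big\|\sum a_iz_i\Big\|_R\le T_R\|a\|_r,\qquad T_R:=b_R^{-1}(\gamma R/e)^{1/q}.$$

For $y_i\in Y$, apply this pointwise and use the triangle inequality in $L_{R/r}$:
$$\Big\|\sum\bar z_iy_i\Big\|_{L_R(Y)}\le T_R\Big\|\Big(\sum|y_i|^r\Big)^{1/r}\Big\|_R\le T_R\Big(\sum\|y_i\|^r\Big)^{1/r}.$$
For $x_i\in Y^*$ we have $\sum\langle x_i,y_i\rangle=\mathbb E\langle\sum z_ix_i,\sum\bar z_iy_i\rangle$. Hölder's inequality, duality and (F1) give
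$$\Big(\sum\|x_i\|^q\Big)^{1/q}\le T_R\Big\|\sum x_iz_i\Big\|_{R'}\le T_R\sqrt{R'}\,\Big\|\sum x_iz_i\Big\|_1.$$
Take $t_R=(T_R\sqrt{R'})^q$. ∎

### The polynomial constants

Let $\phi_\alpha\in X_R$ be the functional $y\mapsto\hat y(\alpha)$. It has norm one. Fix a density $h$ as above, and consider
$$F(z)=\sum_{\alpha\in\mathbb N_0^n,\ |\alpha|=m}\Big(\prod_{i=1}^n\mu_{\alpha_i}(h)\Big)\phi_\alpha z^\alpha .$$
For $y\in H_R(\mathbb T^\infty)$, let $y_{n,m}$ be its $m$-homogeneous part in the first $n$ variables. Then $\|y_{n,m}\|_R\le\|y\|_R$, and
$$\langle F(z),y\rangle=\int_{\mathbb T^n}y_{n,m}(z_1u_1,\dots,z_nu_n)\prod_{i=1}^nh(u_i)\,du.$$
Hölder's inequality gives $\|F(z)\|\le\|h\|_{R'}^n$ for every $z\in\mathbb T^n$.

Put $\delta_R=q\log\|h\|_{R'}>0$. The derivative of $u\mapsto\int h^u$ at $u=1$ is $I(h)$, so $\delta_R\sim qI(h)/R$. Hence
$$e\,\delta_Rt_R\longrightarrow q\gamma I(h)\qquad(R\to\infty). \tag{9}$$
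Testing the definition of $K_{m,s}$ on $F$ yields
$$K_{m,s}(X_R)\ge e^{-n\delta_R}\binom ns\sum_{\substack{\mathbf k\in\mathbb N^s\\ k_1+\dots+k_s=m}}\ \prod_{l=1}^s|\mu_{k_l}(h)|^q. \tag{10}$$
Choose $n=\lceil s/\delta_R\rceil$. As $R\to\infty$, we have $e^{-n\delta_R}\binom ns\sim\frac{s^s}{s!}(e\delta_R)^{-s}$. By (9),
$$\liminf_{R\to\infty}\frac{K_{m,s}(X_R)}{t_R^s}\ge\frac{s^s}{s!}\sum_{\substack{\mathbf k\in\mathbb N^s\\ k_1+\dots+k_s=m}}\ \prod_{l=1}^s\frac{|\mu_{k_l}(h)|^q}{q\gamma I(h)}. \tag{11}$$

*Proof of Theorem A(ii).* All the upper bounds follow from (i).

For $s=m$, the only tuple in (11) is $(1,\dots,1)$. By the definition of $\gamma$, the supremum over $h$ of the right side is $m^m/m!$. We have $K(X_R)\le t_R$ and $K_m\ge K_{m,m}$, and every large $t$ equals some $t_R$. This proves the first two formulas.

To obtain square-free test polynomials, restrict all functionals to the closed span $Y\subset L_R$ of the square-free monomials. Then $F$ becomes a square-free $Y^*$-valued polynomial. Lemma 2 and (10) with $s=m$ remain valid for $Y^*$.

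For the last formula, put
$$\beta_R=\liminf_{m\to\infty}K_{m,m}(X_R)^{1/m}.$$
Fix $h$, and fix $R$ so large that $\delta_R<1$. In (10) take $s=m$ and $n=\lceil m/\delta_R\rceil$. Since $\binom nm\ge(n-m)^m/m!$,
$$K_{m,m}(X_R)\ge e^{-m-1}\frac{m^m}{m!}(\delta_R^{-1}-1)^m|\mu_1(h)|^{qm}.$$
Thus $\beta_R\ge(\delta_R^{-1}-1)|\mu_1(h)|^q$. Divide by $t_R$, use (9), and take the supremum over $h$. This gives
$$\liminf_{R\to\infty}\beta_R/t_R\ge e, \tag{12}$$
as required. ∎

*Proof of Theorem A(iii).* We let $q\to\infty$ in (11). The inequality $1-\cos\vartheta\ge2\vartheta^2/\pi^2$ on $[-\pi,\pi]$ gives $\Lambda(t)\le t-\frac12\log t$.

Take $t=q/\log q$ and any density $h$. If $|\mu_1(h)|\ge1-1/t$, then (7) gives $I(h)\ge\frac12\log t-1$. Otherwise,
$$\frac{|\mu_1(h)|^q}{I(h)}\le|\mu_1(h)|^{q-2}\le e^{-(q-2)/t}=O(1/q).$$
Together these show that $q\gamma_q\le(2+o(1))/\log q$.

Now let $h$ be the uniform density on the arc $\{e^{i\vartheta}:|\vartheta|\le\varepsilon\}$, where $\varepsilon=(q\log q)^{-1/2}$. Then $I(h)=\log(\pi/\varepsilon)\sim\frac12\log q$. For each fixed $k$,
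$$|\mu_k(h)|^q=\Big|\frac{\sin k\varepsilon}{k\varepsilon}\Big|^q\longrightarrow1.$$
So each of the $\binom{m-1}{s-1}$ products in (11) has lower limit at least $1$ as $q\to\infty$. ∎

*End of the proof of Theorem B.* Let $\theta>1/e$. By (12), choose $R$ with $\theta\beta_R>t_R$. Put $\rho_1=\theta/t_R$ and $\rho_k=0$ for $k\ge2$. Then $K(X_R)\sum_{k\ge1}\rho_k\le\theta$. Inequality (3) with any finite constant would make $\rho_1^mK_{m,m}(X_R)$ bounded in $m$. This contradicts $\rho_1\beta_R>1$.

Finally, let $X$ be the dual of the disc algebra, which has cotype $2$ by (F3). For $0<a<1$, let $f(z)$ be evaluation at the point $az_1$. Then $\|f(z)\|=1$ and $\|\hat f(ke_1)\|=a^k$. Inequality (3) with constant $C$ gives $\sum_k\rho_ka^{qk}\le C$. Letting $a\to1$ shows that $\sum_k\rho_k<\infty$. ∎

## 4. Monomial convergence

The norm $\|w\|_M$ is monotone in $|w|$. It is unchanged by rearranging the entries and by inserting or deleting zeros, because deleting terms of $\sum x_iz_i$ does not increase its $L_1$ norm. Also,
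$$\|w\|_2\le\|w\|_M\le\|w\|_1 .$$
For the first inequality, test on multiples of one vector. For the second, use $\|x_j\|\le\|\sum x_iz_i\|_1$.

The argument in [3] uses the fact that the tails of an $\ell_{q'}$ sequence have small norm. We have no such information about $M(X)$. The next lemma replaces tails by sparse random subsets.

**Lemma 3 (thinning).** Let $w\in M(X)$, and let $A\subset\mathbb N$ contain each integer independently with probability $\delta$. Then $\mathbb E\|w1_A\|_M\to0$ as $\delta\to0$.

*Proof.* If $w\in\ell_1$, the expectation is at most $\delta\|w\|_1$. This covers spaces without finite cotype: testing on the bases of the copies of $\ell_\infty^n$ from (F2) shows that then $M(X)=\ell_1$.

We may therefore assume that $X$ has finite cotype and that $w$ has infinite support. Since $w\in\ell_2$, we may also assume $w_1\ge w_2\ge\dots>0$. We claim that
$$\|(w_{Nj})_{j\ge1}\|_M\le CN^{-1/2}\|w\|_M\qquad(N\in\mathbb N), \tag{13}$$
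where $C$ depends only on $X$.

Given a finite sequence $(x_j)$, put $y_i=x_j$ for $(j-1)N<i\le jN$. A complex Gaussian has a uniform phase independent of its modulus. So Jensen's inequality and (F2) give
$$\Big\|\sum y_iz_i\Big\|_1\le\frac{\mathbb E\|\sum y_ig_i\|}{\mathbb E|g_1|}=\frac{\sqrt N\,\mathbb E\|\sum x_jg_j\|}{\mathbb E|g_1|}\le C\sqrt N\,\Big\|\sum x_jz_j\Big\|_1.$$
On the other hand,
$$N\sum_jw_{Nj}\|x_j\|\le\sum_iw_i\|y_i\|\le\|w\|_M\Big\|\sum y_iz_i\Big\|_1.$$
This proves (13).

Almost surely $A$ is infinite; write $A=\{a_1<a_2<\cdots\}$. Then
$$\mathbb P(a_j\le Nj)\le\binom{Nj}{j}\delta^j\le(eN\delta)^j.$$
If $a_j>Nj$ for all $j$, then $\|w1_A\|_M\le\|(w_{Nj})_j\|_M$. In every case, $\|w1_A\|_M\le\|w\|_M$. Hence
$$\mathbb E\|w1_A\|_M\le\Big(CN^{-1/2}+\sum_{j\ge1}(eN\delta)^j\Big)\|w\|_M.$$
Let $\delta\to0$ and then $N\to\infty$. ∎

*Proof of Theorem C.* Let $0\ne w\in M(X)$ and put $b=\|w\|_\infty$. Let $\eta_s$ be the expectation in Lemma 3 for $\delta=1/s$, so that $\eta_s\to0$. As in Section 2, it suffices to estimate functions $f$ of $n$ variables, uniformly in $n$.

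Fix $s$ and $\mathbf k\in\mathbb N^s$. Let $A_1,\dots,A_s$ be independent random subsets of $[n]$, each containing each index independently with probability $1/s$. The sets
$$B_l=A_l\setminus\bigcup_{j\ne l}A_j$$
are pairwise disjoint. A tuple of distinct indices lies in $B_1\times\dots\times B_s$ with probability
$$\big(s^{-1}(1-1/s)^{s-1}\big)^s\ge(es)^{-s}.$$

In (5), bound $\|w1_{B_l}\|_M$ by $\|w1_{A_l}\|_M$. These latter variables are independent, and each has mean at most $\eta_s$. Taking expectations, and using $|w_i|^k\le b^{k-1}|w_i|$, we get
$$\sum_{\mathbf i}|w_{i_1}^{k_1}\cdots w_{i_s}^{k_s}|\,\|x_{\mathbf k}(\mathbf i)\|\le b^{k_1+\dots+k_s-s}(es\eta_s)^s\|f\|_1. \tag{14}$$

In degree $m$ there are only finitely many pairs $(s,\mathbf k)$, so $w\in\operatorname{mon}H_p^m(X)$. If $b<1$, divide (14) by $s!$ and sum over all $\mathbf k$ and $s$:
$$\sum_\alpha\|\hat f(\alpha)\|\,|w^\alpha|\le\Big(1+\sum_{s\ge1}\Big(\frac{e^2\eta_s}{1-b}\Big)^s\Big)\|f\|_1.$$
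The series converges because $\eta_s\to0$. Thus $M(X)\cap B_{c_0}\subset\operatorname{mon}H_p(X)$. This inclusion also holds for $p=\infty$.

Conversely, let $0\ne w\in\operatorname{mon}H_p^m(X)$ with $p<\infty$, and choose $j$ with $w_j\ne0$. For $g\in H_p^1(X)$ we have $z_j^{m-1}g\in H_p^m(X)$, so $\sum_i|w_i|\,\|\hat g(e_i)\|<\infty$. By uniform boundedness this sum is at most $C\|g\|_p$. By (F1), $w\in M(X)$.

In particular, $\operatorname{mon}H_p(X)\subset\operatorname{mon}H_p^1(X)=M(X)\subset\ell_2$. There are bounded analytic functions on the disc whose Taylor coefficients are not absolutely summable. So every $w\in\operatorname{mon}H_p(X)$ has $|w_j|<1$ for all $j$, and hence lies in $B_{c_0}$. ∎

**Corollary 4.** Let $1\le p<\infty$.

(a) A completely multiplicative sequence $(b_n)$ satisfies $\sum\|a_n\|\,|b_n|<\infty$ for all $\sum a_nn^{-s}\in\mathcal H_p(X)$ if and only if its values at the primes form an element of $M(X)\cap B_{c_0}$.

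(b) For $2\le q<\infty$, we have $\ell_{q'}\cap B_{c_0}\subset\operatorname{mon}H_p(X)$ if and only if $X$ has cotype $q$.

*Proof.* Part (a) is Theorem C under the Bohr transform. By scaling, the inclusion in (b) means $\ell_{q'}\subset M(X)$. By uniform boundedness, this holds exactly when the sequences $(\|x_i\|)_i$ with $\|\sum x_iz_i\|_1\le1$ form a bounded subset of $\ell_q$. That is cotype $q$. ∎

Thus, for $p<\infty$, the formula $\operatorname{mon}H_p(X)=\ell_{(\cot X)'}\cap B_{c_0}$ fails whenever $\cot X$ is finite and not attained. Remarks in [3, 4] print the left inclusion of (2) with $q=\cot X$ for general $X$. Part (b) shows that attainment is necessary there.

**Example.** Let $q\ge2$ and $a>0$. Let $X=\ell_\Phi$ be the Orlicz space with the Luxemburg norm, where $\Phi(t)=t^q(\log(e/t))^{-a}$ on $(0,1]$. On this interval $\Phi$ is convex, $\Phi(t)/t^2$ is increasing, and $\Phi(uv)\ge\Phi(u)\Phi(v)$. It also satisfies the $\Delta_2$ condition at $0$.

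Suppose $\|\sum x_iz_i\|_1\le1/\sqrt2$. Applying (F1) in each coordinate shows that $S=(\sum|x_i|^2)^{1/2}$ has norm at most $1$. Hence
$$1\ge\sum_j\Phi(S(j))\ge\sum_i\sum_j\Phi(|x_i(j)|)\ge\sum_i\Phi(\|x_i\|).$$
The last step uses supermultiplicativity and $\sum_j\Phi(|x_i(j)|/\|x_i\|)=1$ for $x_i\ne0$. Therefore $M(X)$ contains the Köthe dual of $\ell_\Phi$.

Testing on $f=\sum c_ie_iz_i$ with $c\in\ell_\Phi$ shows that $\operatorname{mon}H_\infty(X)$ is contained in that dual. The complementary function of $\Phi$ is equivalent near $0$ to $u^{q'}(\log(e/u))^{a/(q-1)}$. So for all $1\le p\le\infty$,
$$\operatorname{mon}H_p(\ell_\Phi)=\Big\{w\in B_{c_0}:\ \sum_{w_i\ne0}|w_i|^{q'}\Big(\log\frac e{|w_i|}\Big)^{a/(q-1)}<\infty\Big\}.$$
These sets are different for different $a$, although Corollary 4(b) shows that all these spaces have $\cot X=q$.

## 5. Proof of Theorem D

By (F4), whenever $\kappa\sqrt{\log N}\ge1$, every scalar $g\in H_\infty(\mathbb T^N)$ satisfies
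$$\sum_{\alpha\ne0}|\hat g(\alpha)|N^{-|\alpha|/2}\le\frac{\|g\|_\infty}{\kappa\sqrt{\log N}}. \tag{15}$$

**Construction.** We choose exponents $4=q_1>q_2>\dots>2$, integers $d_n$, and consecutive intervals $I_n$ of lengths $N_n$ that partition $\mathbb N$. Put
$$w_i=2^{-n}N_n^{-1/2}\quad(i\in I_n),\qquad J_n=I_1\cup\dots\cup I_n,\qquad J_0=\varnothing.$$
Let $\mathcal A_n$ be the set of multi-indices whose last nonzero entry lies in $I_n$. Given $q_n$, make the following choices in order.

(a) Choose $d_n$ with $d_n^{1/2-1/q_n}\ge4^n$.

(b) Choose a multiple $N_n$ of $d_n$ so large that
$$(d_1+\dots+d_n)\prod_{i\in J_{n-1}}(1-w_i)^{-1}\le2^{-n}\kappa\sqrt{\log N_n}.$$

(c) Choose $q_{n+1}\in(2,q_n)$ such that $\|(w^\alpha)_{\alpha\in\mathcal A_n}\|_{q_{n+1}'}\le2^{1-n}$.

To see that (c) is possible, note that
$$\sum_{\alpha\in\mathcal A_n}(w^\alpha)^u=\prod_{i\in J_n}(1-w_i^u)^{-1}-\prod_{i\in J_{n-1}}(1-w_i^u)^{-1}$$
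is continuous in $u>0$. Since $\sum_{i\in J_n}w_i^2\le1/3$, its value at $u=2$ is at most
$$\Big(\sum_{i\in I_n}w_i^2\Big)\prod_{i\in J_n}(1-w_i^2)^{-1}\le\tfrac32\,4^{-n}.$$
So any $q_{n+1}$ close enough to $2$ works.

Let
$$X=\Big(\bigoplus_n\ell_{q_n}^{d_n}\Big)_{\ell_2}.$$
This space is reflexive and has a $1$-unconditional basis.

**A coefficient estimate.** Write $f\in H_2(X)$ as $(f_j)_j$, where $f_j$ has scalar coordinates $f_{j,\nu}$. The inequalities of Bessel and Minkowski give
$$\Big(\sum_\alpha\|\hat f_j(\alpha)\|^{q_j}\Big)^{1/q_j}\le\Big(\sum_\nu\|f_{j,\nu}\|_2^{q_j}\Big)^{1/q_j}\le\|f_j\|_2.$$
Put $f_{>n}=(f_j)_{j>n}$ and $q=q_{n+1}$. Since $q\ge q_j\ge2$ for $j>n$,
$$\Big(\sum_\alpha\|\hat f_{>n}(\alpha)\|^q\Big)^{2/q}\le\sum_{j>n}\Big(\sum_\alpha\|\hat f_j(\alpha)\|^q\Big)^{2/q}\le\|f\|_2^2. \tag{16}$$
Taking $n=0$ shows that $X$ has cotype $4$.

**The point $w$ is not in $M(X)$.** Let $(x_i)_{i\in I_n}$ list each unit vector of $\ell_{q_n}^{d_n}$ exactly $N_n/d_n$ times. Then $\sum w_i\|x_i\|=2^{-n}\sqrt{N_n}$. Since $q_n\le4$,
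$$\Big\|\sum x_iz_i\Big\|_1\le d_n^{1/q_n}\|z_1+\dots+z_{N_n/d_n}\|_4\le2^{1/4}d_n^{1/q_n-1/2}\sqrt{N_n}.$$
By (a), $\|w\|_M\ge2^{n-1/4}$ for every $n$. By Theorem C, $w\notin\operatorname{mon}H_p(X)$ for any $p<\infty$.

**The point $w$ is in $\operatorname{mon}H_\infty(X)$.** Let $\|f\|_\infty\le1$. Fix $n$ and write $f=f_{\le n}+f_{>n}$. By (16), (c) and Hölder's inequality,
$$\sum_{\alpha\in\mathcal A_n}\|\hat f_{>n}(\alpha)\|\,w^\alpha\le2^{1-n}.$$

The function $f_{\le n}$ has $d_1+\dots+d_n$ scalar coordinates, each bounded by $1$. Let $g$ be one of them, and let $\beta$ be a multi-index supported in $J_{n-1}$. Integrating $g\bar z^\beta$ over the variables outside $I_n$ gives an element of the unit ball of $H_\infty(\mathbb T^{I_n})$. Apply (15) to it, multiply by $w^\beta$, and sum over $\beta$ and over the coordinates $g$. The norm of a vector is at most the sum of the moduli of its coordinates, so (b) gives
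$$\sum_{\alpha\in\mathcal A_n}\|\hat f_{\le n}(\alpha)\|\,w^\alpha\le2^{-n}.$$

The sets $\mathcal A_n$ partition the nonzero multi-indices. Summing over $n$ and adding the constant term gives $\sum_\alpha\|\hat f(\alpha)\|\,w^\alpha\le4$. ∎
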